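\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\widehat{\mathcal{U}}}
\newcommand{\G}{\widehat{\mathcal{GL}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Sq}{\operatorname{Sq}}

\begin{document}
\title[K-stability over infinite dimensional spaces]{K-stability of $C(X)$-algebras over infinite dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that a $C(X)$-algebra with K-stable fibers is K-stable whenever the compact Hausdorff space $X$ has Haver's property C. The algebra need not be continuous, and the space need not be metrizable or finite dimensional. The conclusion fails over every strongly infinite dimensional compact space, for a continuous field of algebras of compact operators. It also fails over a certain weakly infinite dimensional compact metric space, for a unital continuous field of CAR algebras.
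\end{abstract}
\maketitle
\parindent 0pt
\parskip 5pt

The homotopy groups of the unitary group of a C*-algebra are called its nonstable $K$-groups. Rieffel \cite{rieffel} found that, for irrational noncommutative tori, these groups do not change on passing to matrix algebras, and so coincide with the ordinary $K$-groups. Thomsen \cite{thomsen} extended the theory to non-unital algebras and named this property \emph{$K$-stability}. It is now known for all $\mathcal{Z}$-stable C*-algebras \cite{jiang}, and for unital simple pure C*-algebras whose quasitraces are traces \cite{ehsstw}.

For non-simple algebras, one would like to verify $K$-stability one fiber at a time. Seth and Vaidyanathan \cite{sv} proved that this can be done for a continuous $C(X)$-algebra when $X$ is compact, metrizable and of finite covering dimension. They later proved a rational analogue under the same hypotheses \cite{sv2}. Both proofs use induction on the dimension of $X$, and we know of no later result that relaxes these hypotheses. The purpose of this paper is to find out how far the theorem of \cite{sv} extends.

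Our positive result concerns $C$-spaces (Definition \ref{defn:spaces}). This class contains all finite dimensional compact Hausdorff spaces, all countable dimensional compact metric spaces, and some spaces that are not even countable dimensional.

\begin{mainthm}\label{thm:A}
Let $X$ be a compact Hausdorff $C$-space, and let $A$ be a $C(X)$-algebra, not necessarily continuous. If $A(x)$ is $K$-stable for every $x\in X$, then $A$ is $K$-stable.
\end{mainthm}

The proof replaces induction on dimension by a selection theorem of Uspenskij \cite{uspenskij}, and it applies to an arbitrary $C(X)$-linear $\ast$-homomorphism (Theorem \ref{thm:relative}). The hypothesis on $X$ cannot be dropped. In fact, the conclusion fails over the Hilbert cube and over every other strongly infinite dimensional space.

\begin{mainthm}\label{thm:B}
Let $X$ be a strongly infinite dimensional compact Hausdorff space. Then there is a continuous $C(X)$-algebra that is not $K$-stable, all of whose fibers are isomorphic to the algebra $\K$ of compact operators on $\ell^2$. It is separable if $X$ is metrizable.
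\end{mainthm}

Every compact $C$-space is weakly infinite dimensional, that is, not strongly infinite dimensional. One might therefore guess that weak infinite dimensionality is the exact condition. Our third result disproves this.

\begin{mainthm}\label{thm:C}
There is a weakly infinite dimensional compact metric space $X$, and a separable, unital, continuous $C(X)$-algebra that is not $K$-stable, all of whose fibers are isomorphic to the CAR algebra $M_{2^\infty}$.
\end{mainthm}

By Theorem \ref{thm:A}, this $X$ is a weakly infinite dimensional compactum without property C. The existence of such a space is an old problem in dimension theory (see \cite{addis, fedorchuk}). An example was announced by Borst \cite{borst} in a preprint that we have not been able to consult, and we claim no priority for this by-product. Our construction is self-contained and uses Steenrod squares.

The algebras in our examples come from known constructions. That of Theorem \ref{thm:B} is built from the non-trivial field of Hilbert spaces of Dixmier and Douady \cite{dd}. That of Theorem \ref{thm:C} is an infinite tensor product of the kind used by Hirshberg, R\o rdam and Winter \cite[Example 4.7]{hrw} to obstruct tensorial absorption, following Villadsen's use of Euler classes \cite{villadsen}.

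We do not obtain a complete characterization of the admissible spaces, because we do not know whether property C is necessary. We do prove that a stabilized form of it is necessary (Proposition \ref{prop:necessary}).

\section{Preliminaries}

\subsection{Nonstable $K$-theory}\label{subsec:nonstable}

Our reference for this material is \cite{thomsen}. For elements $a,b$ of a C*-algebra $A$, put $a\cdot b := a+b-ab$, so that $1-a\cdot b = (1-a)(1-b)$ in the unitization $A^+$. Under this operation, the sets
\[
\G(A) := \{a\in A : 1-a \text{ is invertible}\},\qquad \U(A) := \{a\in A : 1-a\text{ is unitary}\}
\]
are topological groups, whose elements are called quasi-invertibles and quasi-unitaries. The inclusion $\U(A)\subset \G(A)$ is a homotopy equivalence.

\begin{defn}
A C*-algebra $A$ is \emph{$K$-stable} if, for all $m\geq 2$ and $n\geq 0$, the corner embedding $\iota_m : M_{m-1}(A)\to M_m(A)$ induces an isomorphism $\pi_n(\U(M_{m-1}(A)))\to \pi_n(\U(M_m(A)))$.
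\end{defn}

Equivalently, each $\iota_m:\G(M_{m-1}(A))\to\G(M_m(A))$ is a weak homotopy equivalence. Both $\K$ and $M_{2^\infty}$ are $K$-stable. By Bott periodicity, $\varinjlim_m \pi_1(\U(M_m(A)))$ is naturally isomorphic to $K_0(A)$. Hence, if $A$ is $K$-stable, the natural map $\pi_1(\U(A))\to K_0(A)$ is an isomorphism.

We will recognize weak equivalences by the following standard criterion \cite[Chapters 9 and 10]{may}. Here $D^j$ is the closed $j$-ball, and $S^{-1}=\emptyset$.

\begin{lem}\label{lem:help}
A map $f:Y\to Z$ is a weak homotopy equivalence if and only if the following holds for all $j\geq 0$: given $a:S^{j-1}\to Y$, $b:D^j\to Z$, and a homotopy $h$ from $f\circ a$ to $b|_{S^{j-1}}$, the map $a$ extends to some $\alpha:D^j\to Y$ in such a way that $h$ extends to a homotopy from $f\circ\alpha$ to $b$. It suffices to check this when $h$ is a constant homotopy.
\end{lem}

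\subsection{$C(X)$-algebras}

Let $X$ be compact Hausdorff. A $C(X)$-algebra is a C*-algebra $A$ with a unital $\ast$-homomorphism from $C(X)$ into the center of its multiplier algebra. For closed $Y\subset X$, put $A(Y):=A/C_0(X\setminus Y)A$. The fiber at $x$ is $A(x):=A(\{x\})$, and $a(x)$ denotes the image in it of $a\in A$. The function $x\mapsto\|a(x)\|$ is upper semi-continuous, and
\begin{equation}\label{eqn:norm}
\|a\|=\max_{x\in X}\|a(x)\|,\qquad (fa)(x)=f(x)a(x)\quad (f\in C(X))
\end{equation}
by \cite[Appendix C]{williams}. If all the functions $x\mapsto \|a(x)\|$ are continuous, $A$ is called continuous. A $C(X)$-linear $\ast$-homomorphism $\varphi:A\to B$ induces maps $\varphi_x:A(x)\to B(x)$.

If $\HH$ is a Hilbert $C(X)$-module with fibers $\HH_x$, then its algebra of compact operators $\K(\HH)$ is a continuous $C(X)$-algebra with fibers $\K(\HH_x)$ \cite[10.7]{dixmier}.

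\subsection{Infinite dimensional spaces}

A \emph{partition} between disjoint closed sets $P,Q\subset X$ is a closed set whose complement is the union of two disjoint open sets containing $P$ and $Q$ respectively. An example is the zero set of a continuous function that is negative on $P$ and positive on $Q$.

\begin{defn}\label{defn:spaces}
Let $X$ be a compact Hausdorff space.
\begin{enumerate}
\item $X$ is a \emph{$C$-space}, or has \emph{property C} \cite{haver, addis}, if for every sequence $(\mathcal{U}_n)$ of open covers there are families $\mathcal{V}_n$ of pairwise disjoint open sets such that $\mathcal{V}_n$ refines $\mathcal{U}_n$ and $\bigcup_n\mathcal{V}_n$ covers $X$.
\item $X$ is \emph{weakly infinite dimensional} if for every sequence $(P_n,Q_n)$ of pairs of disjoint closed sets there are partitions between $P_n$ and $Q_n$ whose intersection is empty. Otherwise, $X$ is \emph{strongly infinite dimensional}.
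\end{enumerate}
\end{defn}

If $\dim X\leq d$, then every open cover is refined by a cover consisting of $d+1$ disjoint open families, by Ostrand's theorem. Applying this to a common refinement of $\mathcal{U}_1,\ldots,\mathcal{U}_{d+1}$ shows that $X$ is a $C$-space. Countable dimensional metric spaces are also $C$-spaces, as is Pol's compactum \cite{pol}, which is not countable dimensional. For these facts, see \cite{engelking, fedorchuk}.

The next result is due to Uspenskij \cite{uspenskij}. We include a proof in the form that we need. Weakly contractible spaces are understood to be non-empty.

\begin{theorem}\label{thm:selection}
Let $X$ be a compact Hausdorff $C$-space and $E$ a topological space. Let $G\subset X\times E$ be an open set such that each slice $G_x:=\{e\in E:(x,e)\in G\}$ is weakly contractible. Then there is a continuous map $s:X\to E$ with $s(x)\in G_x$ for all $x\in X$.
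\end{theorem}
\begin{proof}
We construct finite open covers $\mathcal{U}_1,\mathcal{U}_2,\ldots$ inductively. Given the first $n$, let $\Sigma_n$ be the simplicial complex with vertex set $\mathcal{U}_1\sqcup\cdots\sqcup\mathcal{U}_n$ whose simplices are the collections that contain at most one member of each cover, and whose members' closures have a common point. We also construct maps $g_n:\Sigma_n\to E$, each extending the previous one, such that $g_n(\sigma)\subset G_y$ whenever $y$ lies in the closure of every vertex of $\sigma$. Start with $\Sigma_0=\emptyset$.

Suppose $g_{n-1}$ is given. For $x\in X$, let $\Lambda_x\subset\Sigma_{n-1}$ be the full subcomplex on the vertices whose closures contain $x$. Then $g_{n-1}(\Lambda_x)\subset G_x$, so $g_{n-1}|_{\Lambda_x}$ extends to a map $h_x$ from the cone over $\Lambda_x$ into $G_x$. (The cone over $\emptyset$ is a point.) The image of $h_x$ is compact. Hence $x$ has an open neighbourhood $V_x$ such that $\overline{V_x}\times\operatorname{im}(h_x)\subset G$, and such that $\overline{V_x}$ misses the closure of each vertex outside $\Lambda_x$. Let $\mathcal{U}_n$ consist of finitely many $V_x$ that cover $X$. A simplex of $\Sigma_n$ containing the vertex $V_x$ lies in the cone over $\Lambda_x$ with apex $V_x$, and we set $g_n=h_x$ on it. This completes the induction.

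By property C and compactness, there are $N$ and open sets $W_U\subset U$, for $U\in\mathcal{U}_1\sqcup\cdots\sqcup\mathcal{U}_N$, that cover $X$ and are pairwise disjoint as $U$ ranges over any one $\mathcal{U}_n$. A subordinate partition of unity defines a map $\kappa:X\to\Sigma_N$, and $s:=g_N\circ\kappa$ is the required selection.
\end{proof}

\subsection{Notational Conventions}

We write $\D$ for the closed unit disc in $\C$. Inner products are linear in the second variable. Cohomology is always \v{C}ech cohomology with coefficients in $\F_2$, and $|y|$ denotes the degree of a homogeneous class $y$. The space of continuous sections of a bundle $V$ is denoted by $\Gamma(V)$.

\section{Main Results}

\subsection{Algebras over $C$-spaces}

In the next two lemmas, $X$ is any compact Hausdorff space and $A$ is any $C(X)$-algebra.

\begin{lem}\label{lem:invertible}
The set $\{(x,a):a(x)\in\G(A(x))\}$ is open in $X\times A$. Moreover, if $a(x)\in\G(A(x))$ for all $x\in X$, then $a\in\G(A)$.
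\end{lem}
\begin{proof}
In any C*-algebra, if $\|a\cdot b\|<1$ and $\|b\cdot a\|<1$, then $a$ is quasi-invertible. Suppose $a_0(x_0)$ is quasi-invertible, and lift its quasi-inverse to $b\in A$. By upper semi-continuity, $\|(a\cdot b)(x)\|<1$ and $\|(b\cdot a)(x)\|<1$ for all $(x,a)$ near $(x_0,a_0)$. This proves the first claim.

For the second, choose a finite open cover $\{O_i\}$ of $X$ and elements $b_i\in A$ such that $\|(a\cdot b_i)(x)\|<1$ and $\|(b_i\cdot a)(x)\|<1$ on $O_i$. Let $\{f_i\}$ be a subordinate partition of unity, and put $b:=\sum f_ib_i$. Then $a\cdot b=\sum f_i(a\cdot b_i)$, so $\|a\cdot b\|<1$ by \eqref{eqn:norm}. Similarly, $\|b\cdot a\|<1$.
\end{proof}

\begin{lem}\label{lem:diagonal}
There is a linear contraction $\Delta:C(X,A)\to A$ such that $\Delta(s)(x)=s(x)(x)$ for all $s\in C(X,A)$ and $x\in X$.
\end{lem}
\begin{proof}
On the dense subspace of functions $s=\sum f_i\otimes a_i$, set $\Delta(s):=\sum f_ia_i$. By \eqref{eqn:norm}, this satisfies the stated identity, and hence is well defined and contractive. Now extend by continuity.
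\end{proof}

\begin{theorem}\label{thm:relative}
Let $X$ be a compact Hausdorff $C$-space, and let $\varphi:A\to B$ be a $C(X)$-linear $\ast$-homomorphism between $C(X)$-algebras. If $\varphi_x:\G(A(x))\to\G(B(x))$ is a weak homotopy equivalence for each $x\in X$, then so is $\varphi:\G(A)\to\G(B)$.
\end{theorem}
\begin{proof}
Fix $j\geq0$ and maps $a:S^{j-1}\to\G(A)$ and $b:D^j\to\G(B)$ with $\varphi\circ a=b|_{S^{j-1}}$. Let $E$ be the set of pairs
\[
(\alpha,h)\in C(D^j,A)\times C(D^j\times[0,1],B)
\]
such that $\alpha$ extends $a$, and $h$ is a homotopy from $\varphi\circ\alpha$ to $b$ relative to $S^{j-1}$. By Lemma \ref{lem:help}, it suffices to find a pair in $E$ all of whose values are quasi-invertible.

For $x\in X$, define $E_x$ in the same way from $\varphi_x$ and the images of $a$ and $b$ in the fibers. Let $q_x:E\to E_x$ be the natural map. Fix one extension $\alpha_0\in C(D^j,A)$ of $a$. The substitution
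\[
\alpha=\alpha_0+\alpha',\qquad h(y,t)=(1-t)\varphi(\alpha(y))+tb(y)+h'(y,t)
\]
identifies $E$ with the Banach space
\[
C_0(D^j\setminus S^{j-1},A)\oplus C_0((D^j\setminus S^{j-1})\times(0,1),B).
\]
It does the same for $E_x$, and $q_x$ becomes a surjective bounded linear map. By the Bartle--Graves theorem \cite{bartle}, $q_x$ has a continuous right inverse $\sigma_x$.

Let $R_x\subset E_x$ be the set of pairs all of whose values are quasi-invertible. We claim that $R_x$ is weakly contractible. Consider a map $S^{k-1}\to R_x$, where $k\geq0$. Together with $a$, it defines a map $a'$ from
\[
\partial(D^k\times D^j)=(S^{k-1}\times D^j)\cup(D^k\times S^{j-1})
\]
to $\G(A(x))$. It also defines a homotopy in $\G(B(x))$, constant on $D^k\times S^{j-1}$, from $\varphi_x\circ a'$ to the restriction of the map $(w,y)\mapsto b(y)(x)$. Applying Lemma \ref{lem:help} to $\varphi_x$ extends these data over $D^k\times D^j$. This extends the given map to a map $D^k\to R_x$, and proves the claim.

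Put $G_x:=q_x^{-1}(R_x)$. The straight line homotopy from $\mathrm{id}_E$ to $\sigma_x\circ q_x$ preserves the fibers of $q_x$. Hence $G_x$ is homotopy equivalent to $R_x$, and is weakly contractible. The set $\{(x,e):e\in G_x\}$ is open in $X\times E$, by Lemma \ref{lem:invertible} and the compactness of $D^j$ and $D^j\times[0,1]$. Theorem \ref{thm:selection} now gives a continuous map $x\mapsto(\alpha_x,h_x)\in G_x$. Define
\[
\alpha(y):=\Delta(x\mapsto\alpha_x(y)),\qquad h(y,t):=\Delta(x\mapsto h_x(y,t)).
\]
These maps are continuous by Lemma \ref{lem:diagonal}, and in the fiber at $x$ they agree with $\alpha_x$ and $h_x$. The conditions defining $E$ can be checked fiberwise, so $(\alpha,h)\in E$. By Lemma \ref{lem:invertible}, all values of $\alpha$ and $h$ are quasi-invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For each $m$, the algebra $M_m(A)$ is a $C(X)$-algebra with fibers $M_m(A(x))$. Apply Theorem \ref{thm:relative} to $\iota_m:M_{m-1}(A)\to M_m(A)$.
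\end{proof}

\begin{rem}
Applying Theorem \ref{thm:relative} to $\varphi\otimes\mathrm{id}_{\K}$ shows that, over a compact $C$-space, $\varphi$ induces an isomorphism in $K$-theory whenever every $\varphi_x$ does. Compare Dadarlat's theorem \cite{dadarlat} on fiberwise $KK$-equivalences over finite dimensional spaces.
\end{rem}

\subsection{Strongly infinite dimensional spaces}

Both of our counterexamples are detected by the following consequence of $K$-stability.

\begin{lem}\label{lem:obstruction}
Let $A$ be a $\sigma$-unital C*-algebra acting by adjointable operators on a Hilbert $C(X)$-module $\HH$. Let $q\in A$ be a projection such that the corner $B:=(1-q)A(1-q)$ is full in $A$, and let $e\in\HH$ satisfy $qe=e$ and $\langle e,e\rangle=1$. If $A$ and $B$ are both $K$-stable, then there is a continuous map $\Phi:\D\to\HH$ such that
\[
\langle\Phi(w),\Phi(w)\rangle=1\quad(w\in\D),\qquad \Phi(z)=ze\quad(|z|=1).
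\]
\end{lem}
\begin{proof}
The inclusion of a full corner induces an isomorphism on $K_0$ \cite{brown, paschke}. By Section \ref{subsec:nonstable}, the map $\pi_1(\U(B))\to\pi_1(\U(A))$ is therefore an isomorphism. So there is a homotopy $(u_s)$ of loops in $\U(A)$ such that $u_0(z)=(1-z)q$ and $u_1$ takes values in $\U(B)$. Each vector $(1-u_s(z))e$ has inner product $1$ with itself. It equals $ze$ when $s=0$, and it equals $e$ when $s=1$, because $Be=0$. This null-homotopy gives $\Phi$.
\end{proof}

The next lemma is the classical description of strong infinite dimensionality by essential maps.

\begin{lem}\label{lem:essential}
If $X$ is strongly infinite dimensional, there are continuous functions $f_0,f_1,\ldots:X\to\D$ with the following property. For any $n$, put $f:=(f_0,\ldots,f_n)$ and $S:=\{x:\max_{j\leq n}|f_j(x)|=1\}$. Then there is no continuous $g:X\to\C^{n+1}\setminus\{0\}$ such that $g|_S$ is homotopic to $f|_S$ in $\C^{n+1}\setminus\{0\}$.
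\end{lem}
\begin{proof}
Let $(P_k,Q_k)_{k\geq0}$ be pairs of disjoint closed sets for which every choice of partitions has non-empty intersection. Choose continuous $h_k:X\to[-1,1]$ equal to $-1$ on $P_k$ and to $1$ on $Q_k$. Let $f_j$ be the composition of $h_{2j}+ih_{2j+1}$ with the radial retraction $\C\to\D$. If $g$ exists, then Borsuk's homotopy extension theorem lets us assume that $g=f$ on $S$. Since $S$ contains $P_k\cup Q_k$ for $k\leq 2n+1$, the zero sets of the real and imaginary parts of $g_0,\ldots,g_n$ are partitions for these pairs. Their intersection is empty, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take $f_0,f_1,\ldots$ from Lemma \ref{lem:essential}. For $j\geq1$, put
\[
v_j:=f_j\prod_{1\leq k<j}(1-|f_k|^2)^{1/2},\quad\text{so that}\quad 1-\sum_{j=1}^n|v_j|^2=\prod_{j=1}^n(1-|f_j|^2).
\]
Thus $v(x):=(v_j(x))_{j\geq1}$ lies in the unit ball of $\ell^2$. On $\bigcup_nC(X,\C^n)$, define a positive semi-definite $C(X)$-valued inner product by
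\[
\langle\xi,\eta\rangle(x):=\langle\xi(x),\eta(x)\rangle-\langle\xi(x),v(x)\rangle\langle v(x),\eta(x)\rangle,
\]
and let $\EE$ be the Hausdorff completion. At each point, the null space of this form has dimension at most one. So every $\EE_x$ is a separable, infinite dimensional Hilbert space. Observe that
\begin{equation}\label{eqn:null}
\max_{1\leq j\leq n}|f_j(x)|=1\implies v(x)\in\C^n,\ \|v(x)\|=1,\text{ and } v(x)=0\text{ in }\EE_x.
\end{equation}

Let $\HH:=C(X)\oplus\EE$ and $e:=(1,0)$, and let $q\in A:=\K(\HH)$ be the projection onto the first summand. The corner $B=\K(\EE)$ is full, since no $\EE_x$ is zero. Both $A$ and $B$ are $\sigma$-unital continuous $C(X)$-algebras with fibers $\K$, and they are separable if $X$ is metrizable. We show that at least one of them is not $K$-stable.

Otherwise, Lemma \ref{lem:obstruction} provides a map $\Phi:\D\to\HH$. Using a partition of unity on $\D$, choose $n$ and a continuous map $\Phi':\D\to C(X,\C\oplus\C^n)$ whose image in $\HH$ is uniformly within $1/2$ of $\Phi$. Define
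\[
g=(g_0,\ldots,g_n):X\to\C^{n+1},\qquad g(x):=\Phi'(f_0(x))(x).
\]
Then $g(x)$ is non-zero in $\HH_x$ for every $x$. Also, $|g_0(x)-f_0(x)|<1/2$ whenever $|f_0(x)|=1$. So the function $\psi:=\max\{0,\operatorname{Re}(g_0\overline{f_0})\}$ is positive wherever $|f_0|=1$. Put
\[
w:=(\psi f_0,v_1,\ldots,v_n),
\]
and let $f$ and $S$ be as in Lemma \ref{lem:essential}. By \eqref{eqn:null}, $w$ does not vanish on $S$. Each coordinate of $w(x)$ is a non-negative multiple of the corresponding coordinate of $f(x)$. So the straight line homotopy from $w|_S$ to $f|_S$ avoids $0$.

The straight line homotopy from $g|_S$ to $w|_S$ also avoids $0$. If not, then $g(x)=-\lambda w(x)$ for some $x\in S$ and $\lambda>0$. This gives $\operatorname{Re}(g_0(x)\overline{f_0(x)})\leq0$, so $\psi(x)=0$ and $|f_0(x)|<1$. Since $x\in S$, \eqref{eqn:null} applies, and $g(x)=(0,-\lambda v(x))$ is zero in $\HH_x$. This is impossible. Hence $g|_S$ is homotopic to $f|_S$ in $\C^{n+1}\setminus\{0\}$, contradicting Lemma \ref{lem:essential}.
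\end{proof}

\subsection{A weakly infinite dimensional example}

Put
\[
k_n:=2^{2^n},\qquad M:=\prod_{n\geq1}\C P^{k_n}.
\]
Let $L_n\to M$ be the tautological line bundle of the $n$-th factor, and let $\alpha_n\in H^2(M)$ be its first Chern class modulo $2$. Then $H^*(M)$ is the quotient of $\F_2[\alpha_1,\alpha_2,\ldots]$ by the elements $\alpha_n^{k_n+1}$. The Steenrod squares act on both rings, through the Cartan formula and the rule $\Sq(\alpha_n)=\alpha_n+\alpha_n^2$. We need a weakly infinite dimensional subset of $M$ on which none of the classes
\[
d_N:=\prod_{\emptyset\neq I\subset\{1,\ldots,N\}}\ \sum_{n\in I}\alpha_n
\]
vanishes. We obtain it by removing open sets of the form $Z\times\R^r$ from $M$. The first lemma restricts the classes that such a removal can kill.

\begin{lem}\label{lem:suspension}
Let $F'\subset F$ be compact metric spaces such that $F\setminus F'$ is homeomorphic to $Z\times\R^r$ for some space $Z$. If $y\in H^d(F)$ restricts to zero on $F'$, then $\Sq^{d-i}y=0$ whenever $0\leq i\leq d$ and $i<r$.
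\end{lem}
\begin{proof}
The class $y$ comes from $H^d(F,F')$. This is the reduced cohomology of the one-point compactification of $Z\times\R^r$, which is the $r$-fold reduced suspension of that of $Z$. Steenrod squares commute with suspension, and $\Sq^{d-i}$ vanishes on classes of degree $d-r<d-i$.
\end{proof}

We order monomials lexicographically, comparing exponents of $\alpha_1$ first, then those of $\alpha_2$, and so on. The least monomial of $\sum_{n\in I}\alpha_n$ is $\alpha_{\max I}$, so the least monomial of $d_N$ is $\prod_{n\leq N}\alpha_n^{2^{n-1}}$.

\begin{lem}\label{lem:monomial}
Let $y\in\F_2[\alpha_1,\alpha_2,\ldots]$ be non-zero and homogeneous, with least monomial $\prod_n\alpha_n^{a_n}$. Let $m\geq1$ and $i:=2(a_1+\cdots+a_m)$. Then $\Sq^{|y|-i}y$ is non-zero, and its least monomial is
\[
\prod_{n\leq m}\alpha_n^{a_n}\prod_{n>m}\alpha_n^{2a_n}.
\]
\end{lem}
\begin{proof}
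A monomial $\prod\alpha_n^{b_n}$ of $y$ contributes the terms $\prod\binom{b_n}{j_n}\alpha_n^{b_n+j_n}$, where $0\leq j_n\leq b_n$ and $\sum_n(b_n-j_n)=a_1+\cdots+a_m$. The first $m$ exponents of such a term are lexicographically at least $(a_1,\ldots,a_m)$. Equality holds only if $b_n=a_n$ and $j_n=0$ for all $n\leq m$. In that case $j_n=b_n$ for all $n>m$, so the term is $\prod_{n\leq m}\alpha_n^{a_n}\prod_{n>m}\alpha_n^{2b_n}$, with coefficient $1$. Distinct monomials of $y$ give distinct terms of this form, and the least monomial gives the least one.
\end{proof}

To arrange the product structure in Lemma \ref{lem:suspension}, we use the following consequence of Hardt's triviality theorem \cite[Theorem 9.3.2]{bcr}.

\begin{theorem}\label{thm:hardt}
Let $g:Y\to\R^r$ be a continuous semialgebraic map, and let $Y_1,\ldots,Y_k$ be semialgebraic subsets of $Y$. Then every non-empty open subset of $\R^r$ contains a non-empty open box $C$ for which there is a homeomorphism $g^{-1}(C)\cong Z\times C$ carrying each $Y_i\cap g^{-1}(C)$ to a set of the form $Z_i\times C$. Here $Z$ may be empty.
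\end{theorem}

\begin{prop}\label{prop:space}
There is a weakly infinite dimensional closed set $X\subset M$ such that $d_N|_X\neq0$ for all $N\geq1$.
\end{prop}
\begin{proof}
\emph{Step 1: Construction.} Regard each $\C P^{k_n}$ as the real algebraic set of rank one projections in a matrix algebra. By a polynomial on $M$ we mean a polynomial with rational coefficients in finitely many of the resulting real coordinates. These form a countable dense subset $\{p_1,p_2,\ldots\}$ of $C(M,\R)$. Put
\[
r_m:=2(k_1+\cdots+k_m)+1,\qquad c_t:=1-2^{-t}\quad(t\geq0).
\]
List all pairs $(m,g)$, where $m\geq1$ and $g$ is an $(r_m-1)$-tuple of polynomials, as $(m(t),g_t)$ for $t=1,2,\ldots$. We call $m(t)$ the \emph{type} of $t$, and set
\[
G_t:=(p_{m(t)},g_t):M\to\R^{r_{m(t)}}.
\]
Starting from $X_0:=M$, we choose non-empty open boxes
\[
C_t\subset(c_{t-1},c_t)\times(0,1)^{r_{m(t)}-1},
\]
and put $O_t:=G_t^{-1}(C_t)$ and $X_t:=X_{t-1}\setminus O_t$. The set $X_{t-1}$ is defined by polynomial inequalities in finitely many factors of $M$. We may therefore apply Theorem \ref{thm:hardt} in a sufficiently large finite subproduct, and choose $C_t$ so that:
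\begin{itemize}
\item[$(\ast)$] there is a homeomorphism $X_{t-1}\cap O_t\cong Z_t\times C_t$ under which each of the subsets $\{p_i\leq c_t\}$, for $i<m(t)$, becomes the product of a subset of $Z_t$ with $C_t$.
\end{itemize}
Let $X:=\bigcap_tX_t$. Note that $c_{t-1}<p_{m(t)}<c_t$ on $O_t$. So the sets $O_t$ of any one type are pairwise disjoint.

\emph{Step 2: $X$ is weakly infinite dimensional.} Let $(P_n,Q_n)_{n\geq1}$ be pairs of disjoint closed subsets of $X$. Choose $m$ such that $p_m<0$ on $P_1$ and $p_m>1$ on $Q_1$. There is then a $t$ of type $m$ such that, for every $n\leq r_m$, the $n$-th coordinate of $G_t$ is less than $0$ on $P_n$ and greater than $1$ on $Q_n$. Pick $w\in C_t$. The sets $\{x\in X:G_t(x)_n=w_n\}$, for $n\leq r_m$, are partitions between $P_n$ and $Q_n$. Their intersection lies in $X\cap O_t=\emptyset$.

\emph{Step 3: Regrouping the removals.} Fix $T\geq1$. We claim that there are closed sets
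\[
M=F_0\supset F_1\supset\cdots\supset F_\ell=X_T
\]
and positive integers $m_1,\ldots,m_\ell$ such that each $F_{j-1}\setminus F_j$ is homeomorphic to the product of some space with $\R^{r_{m_j}}$, and such that each integer $m$ occurs at most $2^{m-1}$ times among the $m_j$. What matters is that this bound does not depend on $T$.

For $x\in O_t$, define the dyadic rational
\[
\rho_t(x):=2^{-m(t)}+\sum_{\substack{i<m(t)\\ p_i(x)\leq c_t}}2^{-i}\ \in(0,1).
\]
Its denominator in lowest terms is $2^{m(t)}$, and $\rho_t$ is upper semi-continuous with finitely many values. We first check that
\begin{equation}\label{eqn:order}
s<t\text{ and }x\in O_s\cap O_t\implies\rho_s(x)<\rho_t(x).
\end{equation}
The types $m:=m(s)$ and $m':=m(t)$ are different, since $O_s$ meets $O_t$. Compare the finite binary expansions of the two numbers. In each place $i<\min\{m,m'\}$, the digit of $\rho_s(x)$ is at most that of $\rho_t(x)$, because $c_s<c_t$. Suppose $m<m'$. Then $\rho_s(x)$ ends with a $1$ in place $m$. The number $\rho_t(x)$ also has a $1$ there, since $p_m(x)<c_s<c_t$, and it has a further $1$ in place $m'$. Suppose instead that $m'<m$. Then $\rho_t(x)$ has a $1$ in place $m'$, while $\rho_s(x)$ has a $0$ there, since $p_{m'}(x)>c_{t-1}\geq c_s$. In both cases \eqref{eqn:order} follows.

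Let $\lambda_1<\cdots<\lambda_\ell$ be the values taken by $\rho_1,\ldots,\rho_T$, and let $2^{m_j}$ be the denominator of $\lambda_j$. Only $2^{m-1}$ numbers in $(0,1)$ have denominator $2^m$, which gives the bound on multiplicities. Define closed sets
\[
F_j:=M\setminus\bigcup_{t\leq T}\{x\in O_t:\rho_t(x)\leq\lambda_j\}.
\]
Then $F_\ell=X_T$. For $x\notin X_T$, \eqref{eqn:order} shows that the least of the numbers $\rho_t(x)$ is attained at the first $t$ with $x\in O_t$. Hence
\[
F_{j-1}\setminus F_j=\bigcup_{t\leq T,\ m(t)=m_j}\{x\in X_{t-1}\cap O_t:\rho_t(x)=\lambda_j\}.
\]
The pieces of this union lie in pairwise disjoint open sets $O_t$, so it is a topological disjoint union. Each piece is cut out of $X_{t-1}\cap O_t$ by prescribing which of the inequalities $p_i\leq c_t$, $i<m(t)$, hold. By $(\ast)$, it is a product with $C_t\cong\R^{r_{m_j}}$. This proves the claim.

\emph{Step 4: The classes survive.} Suppose that $d_N|_X=0$. By continuity of \v{C}ech cohomology, $d_N|_{X_T}=0$ for some $T$. Take $F_j$ and $m_j$ from Step 3. Define non-zero polynomials $y_\ell,\ldots,y_0$ in $\F_2[\alpha_1,\alpha_2,\ldots]$ by
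\[
y_\ell:=d_N,\qquad y_{j-1}:=\Sq^{|y_j|-i_j}y_j,
\]
where $i_j$ is the integer that Lemma \ref{lem:monomial} associates to $y_j$ and $m_j$.

Consider the exponent of $\alpha_n$ in the least monomial of $y_j$. It starts at a value at most $2^{n-1}$. By Lemma \ref{lem:monomial}, it doubles at the steps with $m_j<n$, and is unchanged at the others. There are at most $\sum_{m<n}2^{m-1}<2^{n-1}$ such steps. So this exponent never exceeds $2^{n-1+2^{n-1}}\leq k_n$. It follows that $i_j<r_{m_j}$ for all $j$, and also that $y_0$ is non-zero in $H^*(M)$.

On the other hand, $y_\ell$ vanishes on $F_\ell$. If $y_j$ vanishes on $F_j$, then Lemma \ref{lem:suspension}, applied to $F_j\subset F_{j-1}$, shows that $y_{j-1}$ vanishes on $F_{j-1}$. Therefore $y_0$ vanishes on $F_0=M$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $X$ be as in Proposition \ref{prop:space}, and restrict the bundles $L_n$ to $X$. Writing $\underline{\C}$ for the trivial line bundle, put
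\[
V_N:=\bigotimes_{n=1}^N(\underline{\C}\oplus L_n)=\underline{\C}\oplus W_N,\qquad W_N:=\bigoplus_{\emptyset\neq I\subset\{1,\ldots,N\}}\ \bigotimes_{n\in I}L_n.
\]
The Euler class of $W_N$ modulo $2$ is $d_N|_X\neq0$.

Let $A$ be the inductive limit of the algebras $\Gamma(\operatorname{End}V_N)$ under the maps $a\mapsto a\otimes1$. These maps are isometric on each fiber, so $A$ is a separable, unital, continuous $C(X)$-algebra with fibers $M_{2^\infty}$. Embed $V_N$ in $V_{N+1}$ as $V_N\otimes\underline{\C}$, and let $\HH$ be the Hilbert $C(X)$-module obtained by completing $\bigcup_N\Gamma(V_N)$. Then $A$ acts on $\HH$. Let $e$ be the unit section of $\underline{\C}\subset V_1$, and let $q\in\Gamma(\operatorname{End}V_1)$ be the projection onto $\underline{\C}$. The corner $B:=(1-q)A(1-q)$ is full, and it too is a separable, unital, continuous $C(X)$-algebra with fibers $M_{2^\infty}$. We show that $A$ and $B$ cannot both be $K$-stable.

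If they are, take $\Phi$ from Lemma \ref{lem:obstruction}. Approximate it uniformly within $1/2$ by a continuous map $\D\to\Gamma(V_N)$, for some $N$. This is a nowhere vanishing section $\xi$ of $\underline{\C}\oplus W_N$ over $X\times\D$. Consider also the section $\zeta(x,w):=(w,0)$. Over $X\times S^1$, the straight line homotopy from $\xi$ to $\zeta$ has no zeros. So $\xi$ and $\zeta$ pull the Thom class back to the same element of $H^*(X\times\D,X\times S^1)$. For $\xi$, this element is zero, since $\xi$ vanishes nowhere. For $\zeta$, it is the cross product of $d_N|_X$ with the generator of $H^2(\D,S^1)$, which is non-zero. This contradiction completes the proof.
\end{proof}

\subsection{A necessary condition}

We end by showing that the conclusion of Theorem \ref{thm:A} implies a weak form of property C. If the partitions below could always be taken to be the sets $\{t_n=1/2\}$, the condition would be property C itself.

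\begin{prop}\label{prop:necessary}
Let $X$ be a compact Hausdorff space such that every continuous $C(X)$-algebra with $K$-stable fibers is $K$-stable. Let $(\mathcal{U}_n)$ be a sequence of open covers of $X$. Then for some $N$ there are, for each $n\leq N$,
\begin{enumerate}
\item a partition $\Pi_n$ of $X\times[0,1]^N$ between $\{t_n=0\}$ and $\{t_n=1\}$, and
\item a family $\mathcal{V}_n$ of pairwise disjoint open subsets of $X\times[0,1]^N$, each of which projects into a member of $\mathcal{U}_n$,
\end{enumerate}
such that $\mathcal{V}_1\cup\cdots\cup\mathcal{V}_N$ covers $\Pi_1\cap\cdots\cap\Pi_N$.
\end{prop}
\begin{proof}
For each $n$, choose a finite partition of unity subordinate to $\mathcal{U}_n$, and let $0=s_{n,0}\leq s_{n,1}\leq\cdots\leq s_{n,l_n}=1$ be its partial sums. Consider the compact space
\[
Y:=\{(x,t)\in X\times[0,1]^{\mathbb{N}}:t_n\in\{s_{n,0}(x),\ldots,s_{n,l_n}(x)\}\text{ for all }n\}.
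\]
The fibers $Y_x$ of the projection $Y\to X$ are zero dimensional, and every point of $Y$ lies on a continuous section $\sigma:X\to Y$.

Let $A$ be a continuous $C(Y)$-algebra with $K$-stable fibers, and regard it as a $C(X)$-algebra. Its fiber at $x$ is $A(Y_x)$, which is $K$-stable by Theorem \ref{thm:A}. The function $\|a(x)\|=\sup_\sigma\|a(\sigma(x))\|$ is lower semi-continuous, so $A$ is continuous over $X$. Hence $A$ is $K$-stable. By Theorem \ref{thm:B}, $Y$ is weakly infinite dimensional.

By compactness, for some $N$ there are partitions of $Y$ between $\{t_n=0\}$ and $\{t_n=1\}$, for $n\leq N$, with empty intersection. Restrict them to the subset $Y_N\subset Y$ on which $t_n=0$ for all $n>N$, and view $Y_N$ inside $X\times[0,1]^N$. By normality and Tietze's theorem, there are continuous functions $\gamma_1,\ldots,\gamma_N$ on $X\times[0,1]^N$ with no common zero in $Y_N$, such that $\gamma_n=-1$ on $\{t_n=0\}$ and $\gamma_n=1$ on $\{t_n=1\}$. Put $\Pi_n:=\gamma_n^{-1}(0)$, and let $\mathcal{V}_n$ consist of the sets
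\[
\{(x,t):s_{n,i-1}(x)<t_n<s_{n,i}(x)\},\qquad1\leq i\leq l_n.
\]
These families satisfy (2). Together they cover the complement of $Y_N$, which contains $\Pi_1\cap\cdots\cap\Pi_N$.
\end{proof}

We do not know whether the condition in Proposition \ref{prop:necessary} implies property C. If it does, then the compact $C$-spaces are exactly the compact spaces over which $K$-stability always passes from the fibers to the algebra.

\end{document}
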